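\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\KK}{\mathcal K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ub}{\mathbf u}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\nl}{\{\!\{}
\newcommand{\nr}{\}\!\}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
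\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Gr}{\operatorname{r}}
\newcommand{\Fr}{\operatorname{r}^{\mathcal F}}
\newcommand{\Lr}{\operatorname{r}^{\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{\roman*)}}

\begin{document}
\title{On rank Theorems with optimal loss of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Gabrielov's rank theorem to scales of rings of power series, in which Weierstrass division may fail. Scales include the W-temperate families of Belotto da Silva, Curmi and Rond, and the Gevrey and Denjoy--Carleman classes of formal series. The relations of a regular morphism can then be less regular than the morphism. We prove that the critical exponent for this loss is Izumi's constant: every larger exponent works, no smaller one does in general, and the critical exponent itself can fail.
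\end{abstract}

\maketitle

\section{Introduction}

Gabrielov's rank Theorem \cite{Ga} gives a condition under which the formal relations between convergent power series are generated by convergent ones. Other proofs are due to Tougeron \cite{To} and to Belotto da Silva, Curmi and Rond \cite{BCR1}. The latter authors extended it to \emph{W-temperate families} \cite[Theorem 1.1]{BCR2}, which are Weierstrass families in the sense of \cite{DL} subject to three further axioms; see \cite{BR} for singular spaces. The last section of \cite{BCR2} takes up the question of families without Weierstrass division, and gives quasianalytic counterexamples.

The simplest rings of this kind are the rings of Gevrey series, and the rank Theorem is false for them as it stands. Indeed, the relation between $u^2$ and $g(u^2)$ is $x_2-g(x_1)$, and the Gevrey order of $g$ is twice that of $g(u^2)$. So one has to ask how much regularity is lost. We determine the critical loss, in a setting which contains that of \cite{BCR2}.

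\bigskip

Let $\KK$ be an algebraically closed field of characteristic zero, let $\x=(x_1,\ldots,x_n)$ and $\ub=(u_1,\ldots,u_m)$. A \emph{scale} is a family of rings of power series with one distinguished variable $t$, where Weierstrass division is only required in the other variables; see Definition \ref{def:scale}. It gives rise to Noetherian local rings $\KK\nl\x\nr_\la\subset\KK\lb\x\rb$, increasing with $\la\in\Q_{>0}$, which consist of the series $f$ such that $f(t^\la\x)$ belongs to the scale. Given a local $\KK$-morphism $\phi:\KK\lb\x\rb\to\KK\lb\ub\rb$, we write $R=\KK\lb\x\rb/\Ker(\phi)$ and consider
\[
\begin{aligned}
\text{the generic rank:}&& \Gr(\phi)&:=\operatorname{rank}\,[\partial_{u_i}\phi(x_j)]_{i,j},\\
\text{the formal rank:}&& \Fr(\phi)&:=\dim R,\\
\text{the rank at level $\la$:}&& \Lr(\phi)&:=\dim\big(\KK\nl\x\nr_\la/(\Ker(\phi)\cap\KK\nl\x\nr_\la)\big).
\end{aligned}
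\]
The morphism is \emph{regular} if $\Gr(\phi)=\Fr(\phi)$. Let $\ord_R$ be the order with respect to the maximal ideal of $R$. The \emph{Izumi constant} of $\phi$ is
\[
\la(\phi):=\inf\{a>0\mid \exists\, b,\ \forall f\in R\setminus\{0\},\ \ord\phi(f)\leq a\ord_R(f)+b\}.
\]
It is finite when $\phi$ is regular, by work of Izumi \cite{Iz} and Rees \cite{Re2}.

\begin{theorem}[Rank Theorem for scales]\label{thm:main}
Fix a scale over $\KK$. Let $\phi$ be a regular morphism whose components $\phi(x_j)$ belong to $\KK\nl\ub\nr_1$. For every rational $\la>\la(\phi)$:
\begin{enumerate}
\item $\Ker(\phi)$ is generated by elements of $\KK\nl\x\nr_\la$, so that $\Gr(\phi)=\Fr(\phi)=\Lr(\phi)$;
\item if $f\in\KK\lb\x\rb$ and $\phi(f)\in\KK\nl\ub\nr_1$, then $f\in\KK\nl\x\nr_\la+\Ker(\phi)$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{sec:proof}. A W-temperate family defines a scale for which $\KK\nl\x\nr_\la=\KK\nl\x\nr$ for all $\la$, so \cite[Theorem 1.1]{BCR2} is the case where no loss occurs; see \S\ref{ssec:W}. We do not use any earlier form of the rank Theorem.

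Suppose next that $\KK$ has an absolute value, as do $\C$ and $\C_p$. Let $M=(M_j)$ be a nondecreasing, logarithmically convex sequence of positive numbers. We denote by $\KK\lb\x\rb_{M,\la}$ the set of series $\sum f_\alpha\x^\alpha$ such that, for some $C>0$ and $b\in\N$,
\[
\forall\alpha\in\N^n,\qquad |f_\alpha|\leq C^{|\alpha|+1}M_{\lfloor\la|\alpha|\rfloor+b}.
\]
A series is \emph{$s$-Gevrey} if $|f_\alpha|\leq C^{|\alpha|+1}|\alpha|!^s$ for some $C$.

\begin{corollary}[Rank Theorem for Denjoy--Carleman series]\label{cor:DC}
Let $\phi$ be regular, with components in $\KK\lb\ub\rb_{M,1}$. Then $\Ker(\phi)$ is generated by elements of $\KK\lb\x\rb_{M,\la}$ for every $\la>\la(\phi)$. In particular, if the components are $s$-Gevrey, then $\Ker(\phi)$ is generated by $s'$-Gevrey series for every $s'>\la(\phi)s$.
\end{corollary}

The choice $M=1$ gives Gabrielov's Theorem. Every formal morphism has its components in $\KK\lb\ub\rb_{M,1}$ for some $M$, so the Corollary bounds the relations of \emph{any} regular morphism in terms of its coefficients.

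The range $\la>\la(\phi)$ cannot be enlarged. For $f\in\KK\lb\x\rb$ with $f(0)=0$, let $\phi_f$ be the morphism obtained by adding to $\phi$ the component $\phi(x_{n+1}):=\phi(f)$. It induces the same map $R\to\KK\lb\ub\rb$ as $\phi$, so it has the same generic rank, formal rank and Izumi constant.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\KK=\C$ and $s>0$.
\begin{enumerate}
\item For every regular $\phi$ with $s$-Gevrey components and every $0<\mu<\la(\phi)$, there is $f$ such that $\phi_f$ has $s$-Gevrey components and $\Ker(\phi_f)$ is not generated by $\mu s$-Gevrey series.
\item There is a regular $\psi:\C\lb x_1,\ldots,x_7\rb\to\C\lb u_1,u_2,u_3\rb$ with $s$-Gevrey components and $\la(\psi)=4$, such that $\Ker(\psi)$ is not generated by $4s$-Gevrey series.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sec:sharp}. We do not characterize the morphisms for which the exponent $\la(\phi)$ itself is admissible, and we do not treat positive characteristic.

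\begin{remark}
For convergent series, statement ii) of Theorem \ref{thm:main} goes back to Gabrielov \cite{Ga} and to Eakin and Harris \cite{EH}. The closest results with loss of regularity known to us also concern this statement. Chaumat and Chollet \cite{CC2} and Mouze \cite{Mo1} treat equidimensional maps with nonzero Jacobian, with an optimal loss in \cite{Mo1}; such maps have no relations. Mouze \cite{Mo2} treats maps of generic rank one. For smooth functions, the sharp loss under one blowing-up is studied in \cite{BBK}.
\end{remark}

The proof attaches to each divisorial valuation $v$ of $R$ a number $A(v)$, which measures the regularity of $\Spec R$ along the corresponding divisor. We show that $A$ is superharmonic on surface sections, and deduce that $A$ is monotone (Theorem \ref{thm:mono}). Continuation along exceptional curves, for series whose coefficients have linearly growing degrees, is an idea of \cite{To,BCR1,BCR2}; such series also form the weak completions of \cite{MW}. The deduction of monotonicity is modelled on the domination principle of pluripotential theory \cite{BT} and on the orthogonality estimate of \cite{BDPP}.

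\section{Scales of power series rings}

\subsection{Scales}
We write $\y=(y_1,\ldots,y_n)$ and $\y'=(y_1,\ldots,y_{n-1})$.

\begin{definition}\label{def:scale}
A \emph{scale} over $\KK$ is a family of $\KK$-algebras $\KK[t,\y]\subset\cS_n\subset\KK\lb t,\y\rb$, $n\in\N$, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $\cS_{n+1}\cap\KK\lb t,\y\rb=\cS_n$ and $\cS_n\cap t\KK\lb t,\y\rb=t\cS_n$. The ring $\cS_n$ is stable under permutations of the $y_i$, and its elements with nonzero constant term are units.
\item\label{S2} If $F,G\in\cS_n$ and $F(0,\ldots,0,y_n)\neq0$, the quotient and the remainder of the Weierstrass division of $G$ by $F$ with respect to $y_n$ lie in $\cS_n$ and $\cS_{n-1}[y_n]$ respectively.
\item\label{S3} If $F\in\cS_n$ and $c\in\KK$, then $F(t(c+y_1),\y)\in\cS_n$.
\item\label{S4} Let $F\in\KK\lb t,\y\rb$. If $F(ty_1,\y)\in\cS_n$, or if $n>1$ and $F(t,\y',y_1y_n)\in\cS_n$, then $F\in\cS_n$.
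\end{enumerate}
\end{definition}

There is no division with respect to $t$, and no closure under the blowings-down $y_i\mapsto ty_i$. We fix a scale from now on.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $F\in\cS_n$ and $h,g_1,\ldots,g_n\in\cS_m$ with $g_i(0)=0$, then $F(th,g_1,\ldots,g_n)\in\cS_m$. If $F\in\KK\lb t,\y\rb$ and $y_iF\in\cS_n$, then $F\in\cS_n$.
\item The implicit function Theorem holds in $\cS_n$ with respect to the variables $\y$, and $\cS_n$ contains the algebraic power series.
\item For $\tau=t^{1/q}$, the rings $\cS_n[\tau]=\bigoplus_{i<q}\tau^i\cS_n$ form a scale with distinguished variable $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The remainder of a division by $y-g$ is the result of substituting $g$ for $y$. Applying \ref{S3} with a new variable and substituting, we get the first part of i); the second is division by $y_i$. Dividing $y_n$ by a series of order one in $y_n$ solves one implicit equation, and systems follow by induction. So $\cS_n$ is Henselian, and ii) follows.

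Division by $y_0^q-t$ shows that $\cS_n[\tau]$ is the image of $\cS_{n+1}$ under $(t,y_0)\mapsto(\tau^q,\tau)$. This gives \ref{S2} and the assertion on units. The remaining axioms are checked on the components of $F=\sum\tau^iF_i$. For instance, the components of $F(\tau y_1,\y)$ are the $y_1^iF_i(ty_1^q,\y)$; if they lie in $\cS_n$, we divide by $y_1^i$ and apply \ref{S4} $q$ times.
\end{proof}

We set $\cS_n^*=\bigcup_q\cS_n[t^{1/q}][t^{-1}]$. An element of $\cS_n^*$ which is a power series in $(\tau,\y)$ lies in $\cS_n[\tau]$.

\begin{definition}
For $\la\in\Q_{>0}$, we set $\KK\nl\x\nr_\la:=\{f\in\KK\lb\x\rb\mid f(t^\la\y)\in\cS_n^*\}$.
\end{definition}

By Lemma \ref{lem:basic} these are local rings, increasing with $\la$ and stable under linear changes of coordinates. For Denjoy--Carleman series, the next statement is in \cite{CC1}.

\begin{proposition}\label{prop:noeth}
Weierstrass division by $f$ with respect to $x_n$ holds in $\KK\nl\x\nr_\la$ whenever $\ord f(0,\ldots,0,x_n)=\ord f<\infty$. The ring $\KK\nl\x\nr_\la$ is Noetherian, with completion $\KK\lb\x\rb$.
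\end{proposition}
\begin{proof}
Let $d=\ord f$. The series $F=t^{-\la d}f(t^\la\y)$ lies in some $\cS_n[\tau]$ and has order $d$ in $y_n$. If $g=fh+\rho$ is the formal division of $g\in\KK\nl\x\nr_\la$, then $g(t^\la\y)=F\cdot t^{\la d}h(t^\la\y)+\rho(t^\la\y)$ is the formal division by $F$. So $h$ and $\rho$ lie in $\KK\nl\x\nr_\la$. Every nonzero $f$ satisfies the hypothesis after a linear change of coordinates, so the usual induction on $n$ shows that the ring is Noetherian. Division by the $x_i$ shows that they generate the maximal ideal.
\end{proof}

\subsection{Tame Puiseux series}
Fix an algebraically closed extension $\Omega$ of $\KK$ with a transcendence basis $z_1,z_2,\ldots$. Let $\sP$ be the union of the fields $E(\!(t^{1/q})\!)$, where $E\subset\Omega$ is finitely generated over $\KK$. By the Newton--Puiseux Theorem, $\sP$ is algebraically closed. Its $t$-adic valuation is denoted by $\ord$.

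A \emph{model} is a smooth affine variety $U$ over $\KK$ whose function field is such an $E$. Given generators of $\cO(U)$, the degree of a regular function is the least degree of a polynomial representing it.

\begin{definition}
A series $F=\sum F_jt^{j/q}\in\sP$ is \emph{moderate on $U$} if $F_j\in\cO(U)$ and $\deg F_j=O(j)$ as $j\to\infty$. It is \emph{tame at} a closed point $p\in U$ if, moreover, its expansion $F_p$ in regular parameters of $\cO_{U,p}$ belongs to $\cS^*_{\dim U}$.
\end{definition}

Neither notion depends on the choices made; for the second, use Lemma \ref{lem:basic}.

\begin{lemma}\label{lem:translate}
Let $G=\sum G_{j,\alpha}(z)t^j\y^\alpha\in\cS_{n+1}$, where $G_{j,\alpha}$ is a polynomial in the variable $z$ of degree at most $a(1+j+|\alpha|)$, $a\in\N$. Then $G(t,\y,z+c)\in\cS_{n+1}$ for all $c\in\KK$.
\end{lemma}
\begin{proof}
The expression $H(t,\y,w,z)=w^aG(w^at,w^a\y,z/w)$ is a formal power series, and $H(t,\y,w,wz)\in\cS_{n+2}$. By \ref{S4}, $H\in\cS_{n+2}$. Hence
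\[
H(t,\y,w,w(z+c))=w^aG(w^at,w^a\y,z+c)\in\cS_{n+2}.
\]
We divide by $w^a$ and apply \ref{S4} repeatedly.
\end{proof}

\begin{proposition}\label{prop:cont}
If $F$ is tame at one point $p$ of $U$, it is tame at every point $p'$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basic} iii) we may assume that $F\in\cO(U)\lb t\rb$. Let $p'\neq p$. After shrinking $U$ around $p$ and $p'$, there is an \'etale map $\pi:U\to\mathbb A^n$; let $\partial_1,\ldots,\partial_n$ be the associated derivations. Each of them raises degrees by a bounded amount. Let $C$ be the normalization of an irreducible curve of $U$ through $p$ and $p'$, let $c,c'\in C$ lie over these points, and set
\[
G=\sum_{j,\alpha}\frac{\partial^\alpha F_j}{\alpha!}\Big|_C\,t^j\y^\alpha .
\]
Its coefficients have degree $O(1+j+|\alpha|)$. In a parameter $w$ at $c$, its expansion is $F_p(t,\pi(w)-\pi(p)+\y)\in\cS_{n+1}$. Its value at $c'$ is $F_{p'}$. So it suffices to show that the expansion of $G$ at $c'$ lies in $\cS_{n+1}$.

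Let $\overline C$ be the smooth completion of $C$. By the Riemann--Roch Theorem there is a rational function $1/z$ whose only pole is $c$, which vanishes on $\overline C\setminus C$ and not at $c'$. Then $C'=\{z\neq\infty\}\subset C$ contains $c'$, and $z:C'\to\mathbb A^1$ is finite, of some degree $d$, and totally ramified at $c$. Choose a basis $e_1,\ldots,e_d$ of $\cO(C')$ over $\KK[z]$ and write $G=\sum G_i(t,\y,z)e_i$. The coefficients of $G_i$ are polynomials in $z$ of degree $O(1+j+|\alpha|)$.

Division by $z(w)-z$ shows that $1,w,\ldots,w^{d-1}$ is a basis of the ring $\cS_{n+1}$ in the variables $(t,\y,w)$ over the ring $\cS_{n+1}$ in the variables $(t,\y,z)$, and likewise for formal series. The $e_i$ form a basis too, since they do so modulo $z$. Hence $G_i\in\cS_{n+1}$. By Lemma \ref{lem:translate}, $G_i(t,\y,z(c')+z)\in\cS_{n+1}$, and we conclude by substitution.
\end{proof}

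We may thus speak of series which are \emph{tame on $U$}. Let $\sT\subset\sP$ be the set of series which are tame on some model. Tameness is preserved by pull-back under dominant maps of models. So finitely many elements of $\sT$ are tame on a common model, which can be shrunk at will.

\begin{proposition}\label{prop:T}
\begin{enumerate}
\item $\sT$ is an algebraically closed field containing $\Omega(t)$.
\item $\sT$ is stable under the $\KK$-automorphisms of $\Omega$, and under $t\mapsto t^c$ for rational $c\geq1$. If $F\in\sT$ is a Laurent series in $\tau=t^{1/q}$ and $e\in\Omega^*$, then $F(e\tau)\in\sT$.
\item If $F\in\sT\cap\KK[z_1,\ldots,z_k]\lb t^{1/q}\rb$, then $F$ is tame on $\mathbb A^k$, and $F(\zeta_1,\ldots,\zeta_k)\in\sT$ for all $\zeta_i\in\sT$ of nonnegative order. In particular
\begin{equation}\label{eq:level}
f\in\KK\nl x_1,\ldots,x_k\nr_\la\iff f(t^\la z_1,\ldots,t^\la z_k)\in\sT .
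\end{equation}
\item Let $\Sigma\subset\sT$ be finite. Let $\theta\in\Sigma$ have order $c>0$, and let $\zeta_1,\ldots,\zeta_k\in\Sigma$ have order $0$ and algebraically independent constant terms $\bar\zeta_i$. There is an order-preserving $\KK$-automorphism $\chi$ of a field $E(\!(t^{1/q})\!)\supset\Sigma$ such that $\chi(\Sigma)\subset\sT$, $\chi(\theta)=t^c$ and $\chi(\zeta_i)=\bar\zeta_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
i) Clearly $\sT$ is a ring containing the monomials $et^c$, $e\in\Omega$, $c\in\Q$. Consider an equation $Y=a_0+a_1Y+\cdots+a_dY^d$, with $a_i\in\sT\cap E\lb\tau\rb$ and $a_0,a_1$ of positive order. It has a unique solution $Y=\sum_{j\geq1}Y_j\tau^j$. If the coefficient of $\tau^l$ in each $a_i$ has degree at most $a(l+1)$, induction gives $\deg Y_j\leq a(3j-1)$. So $Y$ is moderate, and it is tame by the implicit function Theorem. The equations $Y=\eta+\eta Y$ show that $\sT$ is a field, and the general ones that it is Henselian. Its residue field $\Omega$ is algebraically closed of characteristic zero and its value group is $\Q$, so it is algebraically closed.

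ii) These operations preserve moderation. They preserve tameness by Lemma \ref{lem:basic}; for $t\mapsto t^c$, substitute $\tau^{c-1}$ for $y_0$ in $F_p(\tau y_0,\y)$.

iii) Let $F$ be tame on $U$, with $z_i\in\cO(U)$. Extend the valuation $-\deg$ of $\KK(z_1,\ldots,z_k)$ to a real valuation of the function field of $U$. Its value on $F_j$ is bounded below by a linear function of $j$, so $F$ is moderate on $\mathbb A^k$. At a general $p\in U$ the $z_i-z_i(p)$ are part of a system of regular parameters, so $F$ is tame on $\mathbb A^k$ by \ref{S1}. If the coefficient of $\tau^l$ in each $\zeta_i$ has degree at most $a(l+1)$, then that in a monomial of degree $d$ in the $\zeta_i$ has degree at most $a(l+d)$. Hence $F(\zeta)$ is moderate, and it is tame by substitution. For \eqref{eq:level}, expand at the origin of $\mathbb A^k$.

iv) Write $t^c=\tau^e$. After rescaling $\tau$, i) gives $\theta=(\tau(1+\eta_0))^e$ with $\eta_0\in\sT$ of positive order. Choose $U$ on which all these series are tame, with \'etale coordinates beginning with $\bar\zeta_1,\ldots,\bar\zeta_k$. Set $\eta_i=\zeta_i-\bar\zeta_i$ for $1\leq i\leq k$, set $\eta_i=0$ for $k<i\leq\dim U$, and let $\eta=(\eta_i)_{i\geq1}$. Taylor's formula
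\[
\sigma\Big(\sum_jF_j\tau^j\Big)=\sum_{j,\alpha}\frac{\partial^\alpha F_j}{\alpha!}\,\eta^\alpha\,\tau^j(1+\eta_0)^j
\]
defines an automorphism of $E(\!(\tau)\!)$ with $\sigma(\tau^e)=\theta$ and $\sigma(\bar\zeta_i)=\zeta_i$. As $1-\sigma$ raises orders, its inverse is $\chi=\sum_l(1-\sigma)^l$.

Suppose that the $\partial_i$ raise degrees by at most $\delta$. For large $a$, the coefficient of $\tau^l$ in each $\eta_i$ has degree at most $(a-\delta)l$. Then $\sigma$ preserves the conditions ``$\deg F_j\leq aj+b$ for all $j\geq j_0$, and $F_j=0$ for $j<j_0$''. Hence so does $\chi$, which therefore preserves moderation. On expansions at a point, $\sigma$ acts by the substitution $(\tau,\y)\mapsto(\tau(1+\eta_0),\y+\eta)$. Its inverse is $(\tau,\y)\mapsto(\tau(1+Y_0),\y+Y)$, where
\[
(1+Y_0)\big(1+\eta_0(\tau(1+Y_0),\y+Y)\big)=1,\qquad Y+\eta(\tau(1+Y_0),\y+Y)=0 .
\]
Since $\tau$ divides the $\eta_i$, the implicit function Theorem applies. By Lemma \ref{lem:basic}, $\chi$ preserves tameness.
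\end{proof}

\section{Proof of the rank Theorem for scales}\label{sec:proof}

Let $R=\KK\lb\x\rb/\fp$ be a domain of dimension $r\geq1$, with maximal ideal $\fm$ and fraction field $L$. Let $L_0\subset L$ be the subfield generated over $\KK$ by the $x_i$.

A valuation $v:L^*\to\Q$ which is nonnegative on $R$ and positive on $\fm$ has a residue field $\kappa(v)$ of transcendence degree at most $r-1$, by Abhyankar's inequality. It is \emph{divisorial} if equality holds. It is then a multiple of the order along a prime divisor on a normal scheme, projective and birational over $R$. We call it \emph{primitive} if its value group is $\Z$. The field $L_0$ is dense in the completion $\widehat L_v$. If $\xi_1,\ldots,\xi_{r-1}$ have algebraically independent residues and $v(Q)>0$, then $\widehat L_v$ is finite over $\KK(\xi)(\!(Q)\!)$.

\subsection{Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:mono}}\label{ssec:red}

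\begin{definition}
A \emph{chart} of a divisorial valuation $v$ is a $\KK$-embedding $\iota:L\to\sP$ such that $\ord\circ\,\iota=v$. The chart is \emph{tame} if $\iota(L_0)\subset\sT$, and $v$ is \emph{tame} if it has a tame chart. We set
\[
A(v):=\sup\big(\{0\}\cup\{a\in\Q_{>0}\mid v/a\text{ is tame}\}\big)\in[0,\infty].
\]
\end{definition}

We have $A(cv)=cA(v)$. By Proposition \ref{prop:T} ii), $v/a$ is tame for all rational $0<a<A(v)$. Charts are continuous, so they extend to $\widehat L_v$, and the image of a chart lies in any field $E(\!(t^{1/q})\!)$ containing the $\iota(x_i)$.

\begin{theorem}\label{thm:mono}
If $\nu$ and $w$ are divisorial and $w\geq\nu$ on $R$, then $A(w)\geq A(\nu)$.
\end{theorem}

Two lemmas are needed for the reduction. The second is well known, cf.\ \cite{Iz,Ro}.

\begin{lemma}\label{lem:rigid}
Let $\iota$ be a chart of a tame valuation $v$. Suppose that there are $\xi_1,\ldots,\xi_{r-1},Q\in L_0$ such that the $\iota(\xi_i)$ are algebraically independent elements of $\Omega$, and $\iota(Q)\in\Omega^*t^c$ with $c>0$. Then $\iota$ is tame.
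\end{lemma}
\begin{proof}
By Proposition \ref{prop:T} ii) we may assume that $\iota(\xi_i)=z_i$ and $\iota(Q)=t^c$. By Proposition \ref{prop:T} iv) and ii), there is a tame chart $\iota'$ with the same values on $\xi_i$ and $Q$. Then $\iota(x_j)$ and $\iota'(x_j)$ are conjugate over $\KK(\z)(\!(t^c)\!)$, where $\z=(z_1,\ldots,z_{r-1})$. Both lie in a field $E(\!(\tau)\!)$ with $E/\KK(\z)$ finite and Galois, and $\tau$ a root of $t^c$. Its Galois group over $\KK(\z)(\!(t^c)\!)$ is generated by $\operatorname{Gal}(E/\KK(\z))$ and by multiplications of $\tau$ by roots of unity. These preserve tameness.
\end{proof}

\begin{lemma}\label{lem:div}
If $\phi$ is regular of rank $r\geq1$, then $\nu=\ord\circ\,\phi$ is a divisorial valuation of $R=\KK\lb\x\rb/\Ker(\phi)$.
\end{lemma}
\begin{proof}
For $f_1,\ldots,f_r\in\fm$ such that the Jacobian matrix of the $\phi(f_i)$ has rank $r$, let $o$ be the least order of its $r\times r$ minors. Choose the $f_i$ so as to minimize the natural number $o+r-\sum\nu(f_i)$. Suppose that the initial forms $h_i$ of the $\phi(f_i)$ are algebraically dependent. Let $P$ be a relation, homogeneous for the weights $\nu(f_i)$, of least degree $d$. Then $\partial_iP(h)\neq0$ for some $i$. Replacing $f_i$ by $P(f)$ increases $o$ by $d-\nu(f_i)$, while $\nu(P(f))>d$. This contradicts minimality. So the residues of the $f_i^{\nu(f_1)}/f_1^{\nu(f_i)}$, $i>1$, are algebraically independent.
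\end{proof}

\begin{proof}[Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:mono}]
Let $\fp=\Ker(\phi)$. The case $r=0$ is trivial. By \eqref{eq:level}, $f\mapsto\phi(f)(tz_1,\ldots,tz_m)$ is a tame chart of $\nu=\ord\circ\,\phi$, so $A(\nu)\geq1$.

After a linear change of coordinates, $\fm$ is integral over the ideal generated by $\x'=(x_1,\ldots,x_r)$, and $R$ is finite over $\KK\lb\x'\rb$. Let $\mathcal I_\la$ be the set of embeddings $\iota:L\to\sP$ which extend the substitution $x_i\mapsto t^\la z_i$ on $\KK\lb\x'\rb$. Each $\iota\in\mathcal I_\la$ is a chart of a divisorial valuation $w$ with $w(\fm)=\la$. Choose a rational $a$ with $\la(\phi)<a<\la$. For some $b$ and all $f\in R$,
\[
w(f)\geq\la\ord_R(f)\geq\la(\nu(f)-b)/a .
\]
Applying this to the powers of $f$ gives $w\geq(\la/a)\nu$. By Theorem \ref{thm:mono}, $A(w)>1$, so $w$ is tame. By Lemma \ref{lem:rigid}, with $Q=x_1$ and the ratios $x_i/x_1$, the chart $\iota$ is tame. It follows from \eqref{eq:level} that the characteristic polynomial over $\KK(\!(\x')\!)$ of any $g\in\KK[\x]$, acting on $L$, has its coefficients in $\KK\nl\x'\nr_\la$.

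Let $\x''=(x_{r+1},\ldots,x_n)$, and for $j>r$ let $P_j\in\fp\cap\KK\nl\x'\nr_\la[x_j]$ be the characteristic polynomial of $x_j$, of degree $d$. Modulo the $P_j$, every series is of the form $\sum f_\beta(\x')\x''^\beta$, with all $\beta_j<d$. The trace form is nondegenerate, so this sum lies in $\fp$ if and only if
\[
\sum_\beta f_\beta\Tr(\x''^{\beta+\gamma})=0\quad\text{for all $\gamma$ with $\gamma_j<d$.}
\]
This is a linear system over $\KK\nl\x'\nr_\la$. By Proposition \ref{prop:noeth}, $\KK\lb\x'\rb$ is flat over this ring, so the formal solutions are generated by solutions in $\KK\nl\x'\nr_\la$. Thus $\fp$ is generated by $\fp\cap\KK\nl\x\nr_\la$. The ring defining $\Lr(\phi)$ therefore has completion $R$, and i) is proved.

For ii), we may assume $f(0)=0$, and we apply i) to $\phi_f$. Since $x_{n+1}-f\in\Ker(\phi_f)$, some generator $g\in\KK\nl\x,x_{n+1}\nr_\la$ of this ideal has order one in $x_{n+1}$. The remainder of the division of $x_{n+1}$ by $g$ lies in $\KK\nl\x\nr_\la$ and has image $\phi(f)$.
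\end{proof}

We now turn to Theorem \ref{thm:mono}. It is obvious for $r=1$, where there is only one primitive valuation. So we assume $r\geq2$ until the end of this section.

\subsection{A maximum principle}
Let $B=R[b_1,\ldots,b_l]$ with $b_i\in L_0$. Let $Q\in\KK[\x,b_1,\ldots,b_l]$ be a nonzero element such that $QB$ contains a power of $\fm$, and let $c\in\Q_{>0}$. Denote by $\cV(B,Q,c)$ the set of divisorial valuations $v$ which are nonnegative on $B$ and satisfy $v(Q)=c$. Such a $v$ is a \emph{boundary valuation} if the image of $B$ in $\kappa(v)$ has transcendence degree $r-1$.

We have $\dim B\leq r$, so $B/QB$ is a finitely generated $\KK$-algebra of dimension at most $r-1$. A boundary valuation is centred at a height one prime of $B$ containing $Q$. By the Krull--Akizuki Theorem, there are finitely many boundary valuations.

\begin{proposition}\label{prop:max}
If all boundary valuations are tame, so is every $w\in\cV(B,Q,c)$.
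\end{proposition}
\begin{proof}
Choose $\xi_1,\ldots,\xi_{r-1}\in\KK[\x,b_1,\ldots,b_l]$ such that $B/QB$ is finite over $\KK[\xi]$. The $Q$-adic completion of $B$ is then finite over
\[
\Lambda=\KK[z_1,\ldots,z_{r-1}]\lb t^c\rb\subset\sP,
\]
which acts by $z_i\mapsto\xi_i$ and $t^c\mapsto Q$. Let $\Gamma\supset B$ be the image of this completion in $\widehat L_w$. The map $\Lambda\to\Gamma$ is injective. Otherwise its image would have dimension less than $r$, and Abhyankar's inequality would bound the transcendence degree of $\kappa(w)$ by $r-2$.

Let $\iota:\Frac(\Gamma)\to\sP$ be a $\Lambda$-embedding. By integrality, $\ord\circ\,\iota$ is nonnegative on $B$. Since $\iota(\xi_i)=z_i$ and $\iota(Q)=t^c$, the restriction of $\iota$ to $L$ is a chart of a boundary valuation. It is tame by Lemma \ref{lem:rigid}. As $\Lambda$ is normal, it follows that the minimal polynomial of each $x_j$ over $\Frac(\Lambda)$ has its coefficients in $\Lambda\cap\sT$.

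The $x_j$ are algebraic over the closure of $\KK(\xi,Q)$ in $\widehat L_w$. So there are $\xi'_1,\ldots,\xi'_{r-1}\in\KK(\xi,Q)$ whose residues for $w$ are algebraically independent. Together with $Q$ they form a transcendence basis of $\KK(\xi,Q)$. Let $\beta$ be a chart of $w$ with $\beta(\xi'_i)=z_i$ and $\beta(Q)=t^c$. The $\beta(\xi_i)$ are algebraic over $\Omega(t)$, hence in $\sT$, and they have nonnegative order. By Proposition \ref{prop:T} iii), the composite $\Lambda\to\Gamma\to\sP$ maps $\Lambda\cap\sT$ into $\sT$. So the $\beta(x_j)$ are algebraic over $\sT$, and $\beta$ is tame.
\end{proof}

\subsection{Superharmonicity on surfaces}\label{ssec:surf}
Let $\xi=(\xi_1,\ldots,\xi_{r-2})\in L_0^{r-2}$. Denote by $\cV_\xi$ the set of divisorial valuations for which the $\xi_i$ have value zero and algebraically independent residues, and assume that it is not empty. Then $R[\xi]/\fm R[\xi]$ is a polynomial ring in $\xi$. The localization $S$ of $R[\xi]$ at $\fm R[\xi]$ is an excellent local domain, of dimension two by the dimension formula. It has $k=\KK(\xi)$ as a coefficient field, $k[\x]$ is dense in it, and $\cV_\xi$ is the set of divisorial valuations dominating $S$.

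Let $Y\to\Spec S$ be projective and birational, with $Y$ regular and $\fm\cO_Y$ invertible. Such a $Y$ exists by \cite{Li2}, and we can make finitely many further ideals invertible on it. Let $C_1,\ldots,C_l$ be the components of the closed fibre, and $v_1,\ldots,v_l\in\cV_\xi$ their primitive valuations. Intersection numbers are taken over $k$. The matrix $(C_i\cdot C_j)$ is negative definite \cite[Lemma 14.1]{Li1}.

\begin{proposition}\label{prop:super}
Let $D=\sum d_iC_i$ be a real divisor with $d_i\leq A(v_i)$ for all $i$. If $d_1=A(v_1)$, then $D\cdot C_1\leq0$.
\end{proposition}
\begin{proof}
Suppose that $D\cdot C_1>0$. After a small perturbation, $D$ is rational, $D\cdot C_1>0$, $d_1>A(v_1)\geq0$, and $d_i<A(v_i)$ for $i>1$. We will show that $A(v_1)\geq d_1$, a contradiction.

\medskip\noindent
(1) \emph{Two formal functions.} The scheme $\widehat Y=Y\times_S\widehat S$ is regular and has the same closed fibre as $Y$. Its ring of rational functions is the total ring of fractions of $\widehat S$. Each $v\in\cV_\xi$ arises from finitely many point blowings-up of $Y$, so it extends to the function field of a connected component of $\widehat Y$, with the same residue field.

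As in \cite[\S6.7]{BLR}, since $\widehat S$ is Henselian, there is an effective Cartier divisor $H$ on $\widehat Y$, finite over $\widehat S$, which misses $C_1$ and meets every other $C_i$. Since $H$ is affine, the maps $H^1(\cO((j-1)H))\to H^1(\cO(jH))$ are surjective. These are Noetherian modules, so the maps are bijective for large $j$. Then every section of $\cO(jH)|_H$ lifts to $\widehat Y$, and this line bundle is trivial because $H$ is semilocal. We obtain a rational function $\psi$ which is regular outside $H$, and such that $1/\psi$ is regular along $H$ and vanishes on it.

For a large integer $a$, the divisor $D+aH$ has positive degree on every $C_i$, so it is ample. Choose $N\geq1$ with $ND$ integral, and a section $\sigma$ of $\cO(N(D+aH))$ which generates it at the generic points of the $C_i$. Write
\[
\psi=g_1/h,\qquad 1/\sigma=g_2/h,\qquad g_1,g_2,h\in\widehat S,
\]
where $h$ is not a zero divisor. For a large integer $e$ set $Q=\sigma^{-e}/h=g_2^e/h^{e+1}$, so that $v_1(Q)=eNd_1-v_1(h)>0$. If $v\in\cV_\xi$ and $v(\psi)\geq0$, the centre of $v$ is not on $H$. So there is an integer $M\geq1$ such that, for all $v\in\cV_\xi$,
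\begin{equation}\label{eq:bound}
v(\psi)\geq0\ \Longrightarrow\ v(Q)+v(h)\leq eN\,v(D)<M\,v(\fm).
\end{equation}

\medskip\noindent
(2) \emph{Approximation.} Choose $g_1',g_2',h'\in k[\x]$ congruent to $g_1,g_2,h$ modulo $\fm^{(2e+4)M}$, and use them to define $\psi',Q'\in L_0$ by the same formulas. If one of $v(h)$, $v(h')$ is at most $Mv(\fm)$, then
\begin{equation}\label{eq:approx}
v(h)=v(h'),\qquad v(\psi-\psi')>Mv(\fm),\qquad v(Q-Q')>Mv(\fm).
\end{equation}
By \eqref{eq:bound} this applies to $v_1$; in particular $h',Q'\neq0$ and $v_1(Q')=v_1(Q)$. Set
\[
B_0=R\big[\xi,\ \psi',\ Q',\ \x^\gamma/h',\ \x^\gamma/Q'\ :\ |\gamma|=M\big].
\]
Then $\fm^M\subset Q'B_0$, and $v_1$ is nonnegative on $B_0$. There are finitely many boundary valuations in $\cV(B_0,Q',eN)$, and each of those outside $\cV_\xi$ is positive on some nonzero element of $\KK[\xi]$. Inverting the product of these elements, we get a ring $B$ whose boundary valuations all lie in $\cV_\xi$. The valuation $v_1$ is still nonnegative on $B$.

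\medskip\noindent
(3) \emph{The boundary valuations of $B$ are tame.} Let $v$ be one of them. As $v(h')\leq Mv(\fm)$, \eqref{eq:approx} gives $v(\psi)\geq0$ and $v(Q)>0$. By \eqref{eq:bound}, both $v(Q)$ and $v(h)$ are less than $Mv(\fm)$. Hence $v(Q)=v(Q')=eN$, and $v$ is positive on $Q'$, $\x^\gamma/h'$ and $\x^\gamma/Q'$. The residue of $\psi'$, which is that of $\psi$, must therefore be transcendental over $k$. Since $\psi$ is regular at the centre of $v$, this centre is a curve $C_i$. We have $i\neq1$, because $\psi$ is regular along the projective curve $C_1$. Write $v=v_i/a'$. Then \eqref{eq:bound} gives $eN\leq eNd_i/a'$, so $a'\leq d_i<A(v_i)$, and $v$ is tame.

\medskip
By Proposition \ref{prop:max}, $eNv_1/v_1(Q)$ is tame. Thus $A(v_1)\geq d_1-v_1(h)/(eN)$, and we let $e\to\infty$.
\end{proof}

\subsection{Valuation ideals}
Let $\fa$ be an $\fm$-primary ideal and $v$ a primitive valuation. Take a normal scheme, projective and birational over $R$, on which $v$ is the order along a divisor $E_v$ and $\fa$ becomes an invertible ideal $\cO(-Z)$. The number $d_v(\fa)=((-Z)^{r-1}\cdot E_v)\in\N$ is independent of this choice, and vanishes for all but finitely many $v$. The multiplicity of $\fa$ is $e(\fa)=\sum_v v(\fa)d_v(\fa)$, see \cite{Ra}.

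We use the following case of \cite[Theorem 6.5]{Cu}. If $(\fa_j)$ is a graded family of $\fm$-primary ideals of $R$, then $r!\,\ell(R/\fa_j)/j^r$ and $e(\fa_j)/j^r$ converge to the same finite limit. The counting argument below follows the method of \cite{Ok}.

\begin{lemma}\label{lem:orth}
Let $\nu$ be primitive and $\fa_j=\{f\in R\mid\nu(f)\geq j\}$. For large $j$ we have $\nu(\fa_j)=j$ and $d_\nu(\fa_j)\geq1$. Moreover
\[
\liminf_{j\to\infty}\ j^{-r}\sum_{v\neq\nu}v(\fa_j)\,d_v(\fa_j)=0 .
\]
\end{lemma}
\begin{proof}
Using a uniformizer, we view $V_j=\fa_j/\fa_{j+1}$ as a subspace of $\kappa(\nu)$, with $V_iV_j\subset V_{i+j}$. For large $j$ it is nonzero, that is, $\nu(\fa_j)=j$. Regular parameters $y_1,\ldots,y_{r-1}$ at a smooth point of $E_\nu$ define a lexicographic valuation $o:\kappa(\nu)^*\to\Z^{r-1}$ with residue field $\KK$. It takes exactly $\dim V$ values on a finite dimensional subspace $V$.

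Write $y_i$ as the residue of $f_i/f_i'$ with $f_i,f_i'\in\fm$, and let $c=\sum\nu(f_i)$. The products of one factor from each pair show that $o(V_c)$ contains a cube $\gamma_0+\{0,1\}^{r-1}$. For $p\geq1$, the set $o(V_{j+c}^p)$ therefore contains the disjoint cubes
\[
p\gamma+p\gamma_0+\{0,\ldots,p-1\}^{r-1},\qquad\gamma\in o(V_j).
\]
So $\dim V_{j+c}^p\geq p^{r-1}\dim V_j$. On the other hand, for large $j$, $V_{j+c}^p$ embeds in $H^0(E_\nu,\cO(-pZ))$, where $Z$ is the divisor of $\fa_{j+c}$. Letting $p\to\infty$, we get
\[
d_\nu(\fa_{j+c})\geq(r-1)!\,\dim V_j .
\]
Let $e_*=\lim e(\fa_j)/j^r$. Since $\sum_{i<j}\dim V_i=\ell(R/\fa_j)=(e_*+o(1))j^r/r!$, it follows that $\limsup d_\nu(\fa_j)/j^{r-1}\geq e_*$. The sum in the statement is nonnegative and equals $e(\fa_j)-jd_\nu(\fa_j)$, so we are done.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}
By homogeneity, we take $\nu$ and $w$ primitive with $w\geq\eta\nu$ on $R$, where $\eta>0$, and we prove that $A(w)\geq\eta A(\nu)$. Fix real numbers $0<a\leq A(\nu)$ and $\delta>0$. By Lemma \ref{lem:orth}, there is an $\fm$-primary ideal $\fb$ with $d_w(\fb)\geq1$. Let $\fa=\fa_j$ be a valuation ideal of $\nu$, with $j$ large. For primitive $v$, set
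\[
G(v)=\max\Big\{0,\ \frac aj\,v(\fa)-\delta\,v(\fb)-A(v)\Big\}.
\]
Then $G(\nu)=0$ and $G(w)\geq a\eta-\delta w(\fb)-A(w)$.

\medskip\noindent
(1) \emph{General pencils.} The ideals $\fa$ and $\fb$ have polynomial generators. Let $\alpha_1,\ldots,\alpha_{r-1}\in L_0$ be ratios of pairs of general $\KK$-linear combinations of those of $\fa$, and define $\beta_1,\ldots,\beta_{r-1}$ in the same way from $\fb$. Fix a normal scheme $X$, projective and birational over $R$, on which $\fa$ and $\fb$ are invertible and $w$ is the order along a divisor. Our $2r-2$ ratios define pencils on $X$. By generality, the base loci of any $l$ of them meet the closed fibre in a set of dimension at most $r-1-2l$.

Let $\xi$ consist of $r-2$ of the ratios, and let $v\in\cV_\xi$. We claim that the centre of $v$ on $X$ is not contained in the base locus of any pencil outside $\xi$. Indeed, suppose it is, and that it lies in $l$ base loci of pencils of $\xi$. Its dimension is then at most $r-3-2l$. But the other $r-2-l$ members of $\xi$ restrict to algebraically independent functions on it, which is absurd.

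For $r-1$ elements $f_i\in L$ and $v$ primitive, let $\deg_v(f)=[\kappa(v):\KK(\bar f)]$ if the $f_i$ have value zero and algebraically independent residues $\bar f_i$, and $\deg_v(f)=0$ otherwise. By the claim, if $r-1$ of our ratios have $\deg_v\neq0$, then they are all regular at the centre of $v$, which is therefore a component of the closed fibre of $X$. On these finitely many components, generality gives $\deg_v(\alpha)=d_v(\fa)$ and $\deg_v(\beta)=d_v(\fb)$. The sums
\[
I_i=\sum_vG(v)\deg_v(\alpha_1,\ldots,\alpha_i,\beta_{i+1},\ldots,\beta_{r-1}),\qquad0\leq i\leq r-1,
\]
are thus finite, and
\begin{equation}\label{eq:ends}
I_0\geq G(w),\qquad I_{r-1}\leq\frac aj\sum_{v\neq\nu}v(\fa)d_v(\fa).
\end{equation}

\medskip\noindent
(2) \emph{Comparison.} We show that $\delta I_{i-1}\leq(a/j)I_i$ for $1\leq i\leq r-1$. Let $\xi=(\alpha_1,\ldots,\alpha_{i-1},\beta_{i+1},\ldots,\beta_{r-1})$. If $\cV_\xi$ is empty, both sides vanish. Otherwise take $Y$ as in \S\ref{ssec:surf}, with $\fa\cO_Y=\cO(-Z_\fa)$ and $\fb\cO_Y=\cO(-Z_\fb)$.

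Every closed point of $Y$ is the centre of some $v\in\cV_\xi$. By the claim, the numerator and denominator of $\alpha_i$ therefore generate $\fa\cO_Y$. So $\alpha_i$ is a morphism $Y\to\mathbb P^1_k$, of degree $-Z_\fa\cdot C_l$ on $C_l$, and only the valuations $v_l$ contribute to $I_i$. The same holds for $\beta_i$ and $\fb$. Setting $G_Y=\sum G(v_l)C_l$, we get
\[
I_i=-Z_\fa\cdot G_Y,\qquad I_{i-1}=-Z_\fb\cdot G_Y .
\]
The coefficient of $C_l$ in $D=(a/j)Z_\fa-\delta Z_\fb-G_Y$ is at most $A(v_l)$, with equality if $G(v_l)>0$. By Proposition \ref{prop:super}, $D\cdot G_Y\leq0$. This means that
\[
\delta I_{i-1}-(a/j)I_i\leq G_Y^2\leq0 .
\]

\medskip\noindent
(3) Combining these inequalities with \eqref{eq:ends}, we obtain
\[
a\eta-\delta w(\fb)-A(w)\leq\frac{a^r}{\delta^{r-1}}\;j^{-r}\sum_{v\neq\nu}v(\fa_j)d_v(\fa_j).
\]
The left side does not depend on $j$, so it is nonpositive by Lemma \ref{lem:orth}. Letting $\delta\to0$ and $a\to A(\nu)$ proves Theorem \ref{thm:mono}, and with it Theorem \ref{thm:main}.\qed

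\section{Examples of scales}

\subsection{W-temperate families}\label{ssec:W}
Let $(\KK\nl\x\nr)$ be a W-temperate family, and set $\cS_n=\KK\nl t,\y\nr$. Axioms \ref{S1}--\ref{S3} hold in any Weierstrass family, and \ref{S4} is the axiom of closure under local blowings-down \cite[Definition 2.2 i)]{BCR2}. The other two axioms of that definition are not needed. Division by $\tau^q-t$ gives $\cS_n[\tau]=\KK\nl\tau,\y\nr$. By composition and blowing-down, $f(\tau^p\y)$ belongs to this ring if and only if $f\in\KK\nl\x\nr$. So $\KK\nl\x\nr_\la=\KK\nl\x\nr$ for every $\la$, and $\Lr$ is the Weierstrass rank of \cite{BCR2}.

\subsection{Denjoy--Carleman series}\label{ssec:DC}
Let $\cS_n$ be the set of $F=\sum F_{j,\alpha}t^j\y^\alpha$ such that
\[
|F_{j,\alpha}|\leq C^{1+j+|\alpha|}M_{j+b}
\]
for some $C>0$ and $b\in\N$. These series are of class $M$ in $t$ and convergent in $\y$.

\begin{proposition}\label{prop:DC}
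The family $(\cS_n)$ is a scale, and $\KK\nl\x\nr_\la=\KK\lb\x\rb_{M,\la}$.
\end{proposition}
\begin{proof}
A series belongs to $\cS_n$ if and only if
\[
\|F\|=\sum|F_{j,\alpha}|\,\rho_0^j\rho^\alpha M_b/M_{j+b}
\]
is finite for some $b$ and some positive radii $\rho_0,\rho_1,\ldots,\rho_n$. Logarithmic convexity gives $M_{i+b}M_{j+b}\leq M_bM_{i+j+b}$, so these norms are submultiplicative. Hence $\cS_n$ is a ring, and units are inverted by a geometric series. Division by $t$ only changes $b$ and $C$. The rest of \ref{S1} is clear. The substitutions in \ref{S3} and \ref{S4} preserve $j$ and change $|\alpha|$ by at most $j+|\alpha|$, so these axioms are immediate.

For \ref{S2}, after dividing by a unit we have $F=y_n^d-F_1$ with $F_1\in(t,\y')$. Choose $b$ and the radii so that $\|F_1\|$ and $\|G\|$ are finite. Then shrink all radii except $\rho_n$ so that $\|F_1\|\leq\rho_n^d/2$. Let $\Delta(H)$ be the quotient of $H$ by $y_n^d$, so that $\|\Delta(H)\|\leq\rho_n^{-d}\|H\|$. The formal quotient of $G$ by $F$ is $\sum_l(\Delta\circ F_1)^l\Delta(G)$, whose norm is finite. The remainder then has finite norm too.

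The last assertion follows by grouping the terms of $f(t^\la\y)$ according to the fractional part of $\la|\alpha|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DC}]
Apply Theorem \ref{thm:main} to this scale, with a rational number between $\la(\phi)$ and $\la$. For $M_j=j!^s$, Stirling's formula shows that $\KK\lb\x\rb_{M,\la}$ is the ring of $\la s$-Gevrey series.
\end{proof}

\section{On the optimality of the loss}\label{sec:sharp}

In this section $\KK=\C$, and we use the scale of \S\ref{ssec:DC} with $M_j=j!^s$.

\subsection{Below the Izumi constant}
\begin{proof}[Proof of Theorem \ref{thm:sharp} \textup{i)}]
We may increase $\mu$ to make it rational. We use the notation of \S\ref{ssec:red}; note that $r\geq1$, since $\la(\phi)>0$.

There are $\iota\in\mathcal I_\mu$ and $g\in\fm$ with $\ord\iota(g)<\nu(g)$. Otherwise the characteristic polynomial of any nonzero $g\in\fm$ would show that $g$ is integral over $\fm^{\lfloor\nu(g)/\mu\rfloor}$. By \cite{Re1}, the integral closure of $\fm^k$ is contained in $\fm^{k-k_0}$ for a constant $k_0$, and we would get $\la(\phi)\leq\mu$. By truncation we may take $g$ to be a polynomial. Set
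\[
a=\nu(g),\qquad b=\ord\iota(g)<a,\qquad\Psi(T)=\sum_{j\geq1}j!^{as}T^j,\qquad f=\Psi(g).
\]
We have $\Psi(t^ay_1)\in\cS_1$, and $\phi(g)(t\y)=t^ah$ with $h\in\cS_m$ and $h(0)=0$. By substitution, $\phi(f)$ is $s$-Gevrey.

For $r\leq k\leq n+1$, let $\cA_k=\C\nl x_1,\ldots,x_k\nr_\mu$ and $\fp_k=\Ker(\phi_f)\cap\C\lb x_1,\ldots,x_k\rb$. Suppose that $k>r$ and that $\fp_k$ is generated by $\fp_k\cap\cA_k$. The ideal $\fp_k$ contains the characteristic polynomial of $x_k$ over $\C\lb\x'\rb$. Its order equals its degree in $x_k$, because every embedding in $\mathcal I_\mu$ maps $x_k$ to a series of order at least $\mu$. By density, $\fp_k\cap\cA_k$ contains a series with the same initial form. By Proposition \ref{prop:noeth}, the injection
\[
\cA_{k-1}/(\fp_{k-1}\cap\cA_{k-1})\longrightarrow\cA_k/(\fp_k\cap\cA_k)
\]
is finite. It remains injective after completion, so $\fp_{k-1}$ is generated by $\fp_{k-1}\cap\cA_{k-1}$.

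If $\Ker(\phi_f)$ were generated by $\mu s$-Gevrey series, descending induction would show that $x_1,\ldots,x_n,f\in R$ are integral over $\cA_r$. As $\iota(\cA_r)\subset\sT$, both $\iota(g)$ and $\iota(f)=\Psi(\iota(g))$ would lie in $\sT$. Proposition \ref{prop:T} iv) and iii), with no $\zeta_i$, would give $\Psi(t^b)\in\cS_0^*$. This means that $j!^{as}\leq C^jj!^{bs}$ for some $C$ and all $j\geq1$, which is false.
\end{proof}

\subsection{At the Izumi constant}
The example is a cone over Serre's ruled surface, the one defined by the nonsplit extension of $\cO$ by $\cO$ on an elliptic curve. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of the lattice $\Z[i]$. For $\om\in\Z[i]$ we have
\[
\zeta(z+\om)=\zeta(z)+\pi\bar\om,\qquad\sigma(z+\om)=\pm e^{\pi\bar\om(z+\om/2)}\sigma(z),
\]
where the sign depends only on $\om$. Let $R_k$ be the space of functions $G(z,y)=\sum_{j\leq k}g_j(z)y^j$ which are invariant under $(z,y)\mapsto(z+\om,y+\pi\bar\om)$ and such that the $\sigma^{3k}g_j$ are entire. The space $R_1$ contains
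\[
(e_1,\ldots,e_6)=\big(1,\ \wp,\ \wp',\ y-\zeta,\ \wp(y-\zeta),\ \wp'(y-\zeta)-2\wp^2\big).
\]
The leading coefficient in $y$ of an element of $R_k$ is an elliptic function with poles of order at most $3k$ at the lattice. So it is a form of degree $k$ in $1,\wp,\wp'$. Induction on the degree in $y$ shows that $R_k$ is spanned by the monomials of degree $k$ in the $e_i$, and that $\dim R_k=3k(k+1)$ for $k\geq1$.

Define $\phi:\C\lb x_1,\ldots,x_6\rb\to\C\lb z,u_1,u_2\rb$ by the entire functions
\[
\phi(x_i)=u_1\sigma(z)^3e_i(z,u_2/u_1).
\]
Then $R=\prod_kR_k$, and $\phi(G)=u_1^k\sigma(z)^{3k}G(z,u_2/u_1)$ for $G\in R_k$. So $\Fr(\phi)=3$, and the components $\phi(x_1),\phi(x_2),\phi(x_4)$ show that $\Gr(\phi)=3$. The leading coefficient of a nonzero $G\in R_k$ cannot vanish at $z=0$, since it would then have no pole. Hence $\ord\phi(G)\leq4k$, with equality for $G=1$. As $\phi(R_k)$ is homogeneous of degree $k$ in $(u_1,u_2)$, we get $\la(\phi)=4$.

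\begin{lemma}\label{lem:small}
There is a constant $C$ with the following property. For every large integer $N$ there are $k\geq1$ and $G\in R_k$ such that, with $\eps=1/N$ and $\rho=\eps^{k/2}$:
\begin{enumerate}
\item $|G(z_0,y_0)|\geq1/2$ at some point with $|z_0|=3/4$ and $|y_0|\leq3$;
\item $|G(z,y)|\leq C^k\rho$ for $|z|=\rho$ and $|y|\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The letter $C$ stands for various absolute constants. Let $W_0$ be an integer, large in terms of $N$, and let $W=NW_0$. Let $\Pi$ (resp.\ $\Pi_0$) be the set of nonzero Gaussian integers whose coordinates are at most $W$ (resp.\ $W_0$) in absolute value, and let $k=\#\Pi=4W(W+1)$. Choose $(c_\om)_{\om\in\Pi_0}$ with $\max|c_\om|=1$ and $\sum c_\om\om^j=0$ for $0\leq j<W_0^2$. Set
\[
\Theta(z,y)=\sum_{\om\in\Pi_0}c_\om e^{\pi\bar\om z-\om y}.
\]
On $K=\{|z|\leq1,\ |y|\leq3\}$ we have $|\Theta|\leq e^{CW}$. On the set $y=\pi\bar z$, the exponentials are distinct characters of $\C/\Z[i]$. By Parseval's formula and the maximum principle in $z$, $|\Theta(z_0,y_0)|\geq1$ at a point as in i). For $|y|\leq1$ and $W_0$ large,
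\begin{equation}\label{eq:theta}
|\Theta(0,y)|\leq\#\Pi_0\sum_{j\geq W_0^2}\frac{(2W_0)^j}{j!}\leq\eps^k,
\end{equation}
because the logarithm of the middle term is equivalent to $-W_0^2\log W_0$, while $k\leq8N^2W_0^2$.

We now approximate $\Theta$ by an element of $R_k$. The Lagrange polynomial in $1/w$
\[
p(w)=\sum_{\om\in\Pi_0}c_\om\prod_{\om'\in\Pi\setminus\{\om\}}\frac{\om(\om'-w)}{w(\om'-\om)}
\]
has degree less than $k$, equals $c_\om$ on $\Pi_0$, and vanishes on $\Pi\setminus\Pi_0$. Let $\gamma$ be the boundary of the square $\max(|\operatorname{Re}w|,|\operatorname{Im}w|)\leq W+1/2$. On $\gamma$ we have $|\om'-w|\leq3|w|$. Moreover $\prod_{\om'}|\om'-\om|\geq(W/C)^{k-1}$, since the $j$-th nearest lattice point to $\om$ is at distance at least $\sqrt j/C$. So $|p|\leq(C\eps)^k$ on $\gamma$ for $W_0$ large.

The Kronecker function $\Phi(z,w)=\sigma(z+w)/(\sigma(z)\sigma(w))$ is symmetric, has residue $1$ at $w=0$, and satisfies $\Phi(z+\om,w)=e^{\pi\bar\om w}\Phi(z,w)$. Hence
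\[
G(z,y)=-\operatorname{Res}_{w=0}\ p(w)\Phi(z,w)e^{-wy}
\]
belongs to $R_k$, and the residue Theorem gives
\[
\Theta-G=\frac1{2\pi i}\int_\gamma p(w)\Phi(z,w)e^{-wy}\,dw .
\]
By quasi-periodicity in $w$, $|\sigma(z)\Phi(z,w)e^{-wy}|\leq e^{CW}$ on $K\times\gamma$. So $|\sigma(z)(\Theta-G)|\leq(C\eps)^k$ on $K$. For $N$ large this gives i). For $|z|=\rho$ and $|y|\leq1$, \eqref{eq:theta} and the Schwarz Lemma give
\[
|G|\leq\eps^k+2\rho e^{CW}+C(C\eps)^k/\rho,
\]
and ii) follows since $\eps^k=\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} \textup{ii)}]
Take $N,k,G,\rho$ as in Lemma \ref{lem:small}. After enlarging $C$, the function $\phi(G)$ is bounded by $B=C^k\rho^{4k+1}$ on the torus $|z|=|u_1|=|u_2|=\rho$. For $N$ large we have $k\leq\rho^{-1/s}$, so there is a multiple $d=kl$ of $k$ with
\[
\rho^{-1/s}\leq d\leq2\rho^{-1/s}.
\]
Set $f_N=(G/B)^l\in R_d$. By Cauchy's estimates, the coefficients of total degree $j$ of $\phi(f_N)$ are bounded by $\rho^{-j}\leq d^{sj}$, and they vanish for $j<d$. So they are bounded by $j^{sj}$.

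Let $f\in\C\lb\x\rb$ represent the sum of the $f_N$ over a sequence of $N$ along which $d$ is strictly increasing. The $\phi(f_N)$ have no monomial in common, so $\phi(f)$ is $s$-Gevrey. Suppose that $f$ is congruent modulo $\Ker(\phi)$ to a $4s$-Gevrey series. Evaluating its homogeneous part of degree $d$ at the points $(e_i(z_0,y_0))_i$, which stay bounded, gives
\[
|f_N(z_0,y_0)|\leq C_1^d\,d^{4sd}\leq C_2^d\,\rho^{-4d},
\]
with $C_1,C_2$ independent of $N$. But Lemma \ref{lem:small} i) gives
\[
|f_N(z_0,y_0)|\geq(2C)^{-d}\rho^{-4d}\rho^{-l}=(2C)^{-d}\rho^{-4d}N^{d/2},
\]
a contradiction for $N$ large.

Let $\psi=\phi_f$. It is regular, has $s$-Gevrey components, and $\la(\psi)=4$. If its kernel were generated by $4s$-Gevrey series, the division argument at the end of \S\ref{ssec:red} would make $f$ congruent to a $4s$-Gevrey series, which we have just excluded.
\end{proof}

\end{document}
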